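# The Default Feature Importance of Random Forests Is Consistent in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean Decrease in Impurity (MDI) is the default feature importance of random forests (RFs). It is computed in-sample from trees that fit the noise, and is widely distrusted for this reason. Outside additive models, it has also been unclear what MDI estimates. We address both questions for Breiman's algorithm, with bootstrap resampling, feature subsampling and greedy splits. For any bounded response and independent features, the MDI collected in the upper levels of the forest lies between the first-order and total Sobol indices, up to an explicit error. In sparse models whose signal is visible to greedy splits, all deeper levels together add a vanishing amount to every feature, provided that $p\to\infty$ and $\log p=o(n)$. The MDI of a fully grown forest then gives each feature its main effect and divides each interaction among the features involved. For additive models in the range $\log p=o(n)$, it is consistent if and only if $p\to\infty$. When $p\gg\log n$, the overfitting bias also vanishes for discrete and block-correlated features. When there are at least $n^4$ noise features, ranking by MDI detects marginal signals at the minimax rate, up to a factor $\log^2 n$.

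**Keywords:** interpretable machine learning, feature importance, decision trees, Sobol indices, high-dimensional statistics

## 1 Introduction

Scientists often fit a random forest (RF; Breiman, 2001) in order to learn which features drive a response. The score they usually report is the Mean Decrease in Impurity (MDI), which adds up the reductions in training error made by the splits on each feature. Agarwal et al. (2023) showed that MDI is an unnormalized training-set $R^2$, and highlighted two weaknesses. MDI is defined by an algorithm, so its meaning for the population is unclear. It is also evaluated on the data that chose the splits, so it overfits.

Existing theory supports both concerns. Scornet (2023) identified the target of MDI for additive models with independent features, but showed that under interactions it depends on the tree. He also observed that the importances of a fully grown tree sum to the whole variance of the response, noise included, and concluded that they should never be used. Fully grown trees nevertheless remain the default, including in genomic studies with thousands of features.

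In this paper, we show that high dimension justifies this default.

1. **Meaning.** With independent features, the MDI from the upper levels of a forest lies between the variance a feature explains alone and the variance lost by deleting it. This requires neither additivity nor sparsity (Theorem 1).
2. **Consistency.** A fully grown tree fits all of the noise, but as $p\to\infty$ no single feature receives a positive share of it. In sparse models, the default MDI then decomposes the explained variance without sample splitting or regularization (Theorem 3 and Corollary 4).
3. **Selection.** In very high dimension, the largest MDI of a noise feature is $O(\log^2 n\,\log p/n)$. This yields nearly minimax support recovery (Theorem 5).

The second result is the main one. Its difficulty is that most nodes of a fully grown tree contain only a few observations and were chosen by looking at the responses, so uniform laws of large numbers do not apply. We instead prove that each feature wins only $o(n)$ splits, and that so few splits cannot absorb much noise, wherever they occur.

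**Organization.** Section 2 reviews related work. Section 3 defines the algorithm and relates MDI to Sobol indices. Section 4 treats fully grown forests, and Section 5 treats weak signals. Section 6 discusses limitations. All proofs are in Appendix A.

## 2 Related Work

### 2.1 The Target of MDI

Louppe et al. (2013) computed the population MDI of totally randomized trees on categorical features, and Sutera et al. (2021) identified it with Shapley values. For greedy trees, Scornet (2023) proved consistency in additive models of fixed dimension, with trees stopped at a fixed large depth. Soonaye et al. (2026) studied how added noise features change the MDI of population trees in linear models.

The bracket formed by the two Sobol indices is known to contain the Shapley effects (Owen, 2014). Our proof that it contains MDI uses the orthonormal stump expansion and the total variation argument of Klusowski and Tian (2024). The same expansion underlies MDI+ (Agarwal et al., 2023).

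### 2.2 Bias and Feature Selection

**Bias.** MDI favors features with many split points (Strobl et al., 2007) and is distorted by correlation (Nicodemus and Malley, 2009). Li et al. (2019) bounded the total MDI of noise features in terms of depth and leaf size, but their bound is uninformative for small leaves. Li and Melikechi (2026) found the limit for fully grown trees in an additive model with one continuous and one binary feature. There the continuous feature receives all of the noise. Existing remedies change the score, for example by using held-out samples (Li et al., 2019; Zhou and Hooker, 2021; Agarwal et al., 2023).

**Selection.** Kazemitabar et al. (2017) and Klusowski and Tian (2021) proved selection guarantees for trees with a single split. To our knowledge, no such guarantee was available for the MDI of a fully grown forest.

## 3 A Variance Decomposition Perspective of MDI

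Let $(\mathbf x_i,y_i)$, $i\le n$, be independent copies of $(X,Y)$, where $X\in\mathbb R^p$ and $\mathbb EY^2<\infty$. Write $f(X)=\mathbb E[Y\mid X]$ and $\sigma^2=\mathbb E(Y-f(X))^2$.

### 3.1 The Algorithm

Each tree draws bootstrap counts $w_1,\dots,w_n$. We identify a node with its set $A$ of distinct in-bag indices. Let $W(A)=\sum_{i\in A}w_i$, let $\bar y_A$ be the weighted mean response, and let $\mathrm{SS}(A)=\sum_{i\in A}w_i(y_i-\bar y_A)^2$. A split on feature $j$ has left child $B=\{i\in A:x_{ij}\le t\}$ and *gain*
$$
g(A,B)=\mathrm{SS}(A)-\mathrm{SS}(B)-\mathrm{SS}(A\setminus B)
=\Big(\sum_{i\in B}w_i(y_i-\bar y_A)\Big)^2\Big(\frac1{W(B)}+\frac1{W(A\setminus B)}\Big). \tag{1}
$$
For binary responses, this is proportional to the Gini criterion. A split is *admissible* if both children contain at least $n_0$ indices, where the leaf size $n_0\ge1$ is fixed.

Each node $A$ receives an independent uniformly random ordering $\pi_A$ of the features. The first $q$ features are the candidates. If none of them has an admissible split, the first feature that has one is used. The admissible candidate split with the largest gain wins, with ties broken by $\pi_A$ and then by $|B|$. A node is a leaf only if $\mathrm{SS}(A)=0$ or it has no admissible split. We write $\gamma=q/p$.

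Two properties of this rule are used throughout.

- **(P1)** Removing losing splits from consideration does not change the outcome at a node.
- **(P2)** If at least $r$ features have an admissible split whose gain matches or exceeds the best gain of feature $j$, then $j$ wins with probability at most $1/r$ over $\pi_A$. Indeed, $j$ must come first among them.

For one tree, $\mathrm{MDI}_k$ is $1/n$ times the total gain of the splits on feature $k$. For a forest, it is the average over $N$ trees, where $N=\infty$ means the expectation given the data. We write $\mathrm{MDI}_U=\sum_{k\in U}\mathrm{MDI}_k$. We write $\mathrm{MDI}^D$ when only the first $D$ levels of splits are counted.

### 3.2 MDI Lies Between Two $R^2$ Values

Each node corresponds to a box $\mathfrak t\subseteq\mathbb R^p$. Splitting it into $\mathfrak t_L$ and $\mathfrak t_R$ has *population gain*
$$
\Delta=\frac{\mathbb P(\mathfrak t_L)\,\mathbb P(\mathfrak t_R)}{\mathbb P(\mathfrak t)}\big(\mathbb E[Y\mid\mathfrak t_L]-\mathbb E[Y\mid\mathfrak t_R]\big)^2,
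$$
taken to be zero if a child has probability zero. Let $\mathrm{MDI}^{\star,D}$ be $\mathrm{MDI}^D$ with each $g/n$ replaced by $\Delta$. This is the importance of the fitted upper levels, evaluated on the population.

For a set $U$ of features, the unnormalized Sobol indices (Sobol', 1993) are
$$
V_U=\operatorname{Var}\big(\mathbb E[Y\mid X_U]\big),\qquad T_U=\mathbb E\operatorname{Var}\big(f(X)\mid X_{U^c}\big).
$$
We call $U$ *separated* if $X_U$ and $X_{U^c}$ are independent. For an additive function $h=\sum_kh_k(x_k)$, let $\|h\|_{\rm TV}$ be the sum of the total variations of the $h_k$.

**Theorem 1.** *Suppose that $Y\in[0,1]$ and $D=\lfloor\frac14\log_2(n/\log(np))\rfloor\ge1$. There is a random variable $\delta\ge0$ with $\mathbb E\delta\le C/\sqrt{\gamma D}$ such that*
$$
\operatorname{Var}(Y)-\operatorname{Var}\big(Y-h(X_U)\big)-\delta\,(1+\|h\|_{\rm TV})\;\le\;\mathrm{MDI}_U^D\;\le\;T_U+\delta
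$$
*simultaneously for all separated $U$ and all additive functions $h$ of $X_U$ of bounded variation. The constant $C$ depends only on $n_0$. The lower bound also holds for $\mathrm{MDI}_U$.*

For independent features, take $U=\{k\}$ and let $h$ approximate $\mathbb E[Y\mid X_k]$. This places $\mathrm{MDI}^D_k$ in $[V_k,T_k]$, up to the stated error. The theorem does not require the forest to be a consistent predictor.

Both endpoints occur. Take independent random signs, $q=p$, and $f=X_1+aX_2+X_1X_2$. The population tree has importances $(V_1,T_2)$ when $0<a<1$, and $(T_1,V_2)$ when $a>1$. A small change in the model can therefore move an interaction from one feature to another, while each feature keeps its main effect.

**Remark.** The same argument interprets the unpenalized population version of MDI+ for independent features with finite variances. The spaces spanned by $X_k-\mathbb EX_k$ and the stumps on feature $k$ are mutually orthogonal, and each is orthogonal to all functions of $X_{-k}$ (see Appendix A.1). The score of feature $k$ is the squared norm of the projection of $f$ onto its space. It is thus at most $T_k$, and at least as large as both the population MDI and the linear main effect.

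## 4 Fully Grown Forests

### 4.1 Setting

Fix a set $S$ of $s$ signal features and the law of $(X_S,Y)$. The other features are *noise*, meaning that $X_{S^c}$ is independent of $(X_S,Y)$. We let $n\to\infty$ with $\log p=o(n)$, under either of two designs.

- **(D1)** We have $p/\log n\to\infty$. The noise features form independent blocks of size at most $\kappa$. Each block has a feature $j$ and a threshold $t$ with $\beta\le\mathbb P(X_j\le t)\le1-\beta$. Here $\kappa$ and $\beta>0$ are fixed. The laws of $X_S$ and of the blocks are otherwise arbitrary.
- **(D2)** We have $p\to\infty$, at any rate. All features are independent and have continuous distributions.

Let $G(\mathfrak t)$ be the supremum of $\Delta$ over the splits of a box $\mathfrak t$. For a finite partition $\mathcal P$ of $\mathbb R^p$ into boxes, put
$$
G(\mathcal P)=\sum_{\mathfrak t\in\mathcal P}G(\mathfrak t),\qquad \operatorname{Res}(\mathcal P)=\sum_{\mathfrak t\in\mathcal P}\mathbb P(\mathfrak t)\operatorname{Var}(f\mid\mathfrak t).
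$$
Our statements about signal features use two further conditions.

- **(F)** For each $\varepsilon>0$ there is $\delta>0$, not depending on $p$, such that $G(\mathcal P)\le\delta$ implies $\operatorname{Res}(\mathcal P)\le\varepsilon$.
- **(Y)** Either $Y\in\{0,1\}$, or $Y-f(X)$ is independent of $X$ and has a bounded density.

Condition (F) says that any remaining signal is visible to some split. It excludes pure interactions such as XOR.

**Proposition 2.** *Condition (F) holds in each of the following cases.*

1. *The function $f$ is additive with square-integrable components. The features may be dependent.*
2. *The signal features are independent, and $f$ is bounded and either nondecreasing or nonincreasing in each coordinate.*
3. *The sufficient impurity decrease condition of Chi et al. (2022) holds: for some $c>0$, every box has $G(\mathfrak t)\ge c\,\mathbb P(\mathfrak t)\operatorname{Var}(f\mid\mathfrak t)$.*
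4. *The vector $X_S$ is uniform on a cube and $f$ is continuous. On every closed box where $f$ is nonconstant, including lower-dimensional boxes, it has a nonconstant main effect under the uniform law.*

### 4.2 The Overfitting Bias Vanishes

**Theorem 3.** *Assume (D1) or (D2), with $\log p=o(n)$.*

*(a) For every law of $(X_S,Y)$ with $\mathbb EY^2<\infty$, and all choices of $q$ and $N$,*
$$\mathbb E\max_{j\notin S}\mathrm{MDI}_j\to0.$$

*Suppose in addition that (F) holds and $\liminf q/p>0$.*

*(b) If $N\to\infty$, there is $c>0$ such that, with probability tending to one, every feature with $T_k>0$ has $\mathrm{MDI}_k\ge c$. These features therefore outrank all noise features.*

*(c) If (Y) holds, then for any $N$,*
$$
\lim_{D\to\infty}\limsup_{n\to\infty}\ \mathbb E\max_{k\le p}\big|\mathrm{MDI}_k-\mathrm{MDI}_k^{\star,D}\big|=0 .
$$
*Moreover, every separated $U\subseteq S$ satisfies $V_U-o_P(1)\le\mathrm{MDI}_U\le T_U+o_P(1)$. In particular, $\mathrm{MDI}_S\to\operatorname{Var}f(X)$ in probability.*

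When the signal features are independent, let $\sigma_U^2$ be the variance of the term indexed by $U$ in the functional ANOVA decomposition of $f$.

**Corollary 4.** *Under the assumptions of Theorem 3(c), with independent signal features,*
$$
\mathrm{MDI}_k=V_k+\sum_{U\ni k,\ |U|\ge2}\lambda_{U,k}\,\sigma_U^2+o_P(1)\qquad\text{uniformly in }k\le p,
$$
*for random weights $\lambda_{U,k}\ge0$ with $\sum_{k\in U}\lambda_{U,k}=1$.*

*In particular, let $f$ be additive and let all features be independent and continuous. Assume (Y), $\sigma^2>0$, $n_0=1$, $\liminf q/p>0$ and $\log p=o(n)$. Then*
$$
\max_{k\le p}|\mathrm{MDI}_k-V_k|\to0\ \text{ in probability}\quad\Longleftrightarrow\quad p\to\infty .
$$
*When $p\to\infty$, each noise feature has $\mathbb E\,\mathrm{MDI}_j=(\sigma^2+o(1))/p$.*

Under (D1), a binary signal feature eventually outranks every continuous noise feature, and a correlated signal feature eventually outranks every independent one. For signals of fixed strength, the two failures simulated by Agarwal et al. (2023, Section 7) thus disappear as $n$ and $p$ grow.

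Design (D1) can also be created on purpose, by appending $\lceil\log^2n\rceil$ synthetic noise columns to a data set of fixed dimension. Mentch and Zhou (2022) proposed such columns to improve prediction. Theorem 3(c) shows that, under (F) and (Y), they also remove the overfitting bias of MDI.

## 5 Selecting Weak Signals

We now let $s$ and the law of $(X_S,Y)$ depend on $n$. Let $G_k$ be the supremum of the population gain over splits of the root on feature $k$. Let $\lambda$ be the probability that a given signal feature is the only signal feature among the first $q$ in a random ordering.

**Theorem 5.** *Suppose that $Y\in[0,1]$, $n\ge2$, and there are $p-s\ge n^4$ independent continuous noise features. Then*
$$
\mathbb E\max_{j\notin S}\mathrm{MDI}_j\le C\,\frac{\log^2n\,\log p}{n},
$$
*where $C$ depends only on $n_0$. If also $N=\infty$ and $\lambda\min_{k\in S}G_k\gg\log^2n\,\log p/n$, then the $s$ largest importances are exactly those of $S$, with probability tending to one.*

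For fixed $s$ and $q=\lceil p/3\rceil$, the probability $\lambda$ is bounded below, and the threshold is optimal up to the factor $\log^2n$. To see this, let $Y$ be Bernoulli with mean $\frac12\pm\sqrt G$, according to the side of its median on which one unknown feature falls. This feature has root gain $G$. The sample has Kullback–Leibler divergence at most $4nG$ from pure noise, so by Fano's inequality no method finds the feature when $G=o(\log p/n)$.

For growing $s$, the choice $q=\lceil p/(2s)\rceil$ gives $\lambda\ge1/(4s)$. Signals with $G_k\asymp1/s$ are then recovered once $n/\log^2n\gg s^2\log p$.

## 6 Discussion

The noise fitted by a fully grown forest is spread over its features. As their number grows, each share vanishes, and what remains is a decomposition of the explained variance. Corrections such as MDI+ address a bias that is real, but that under our conditions belongs to small $p$ or weak signals.

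Several limitations remain. Theorem 3 gives no rate, and the exponent in the condition $p-s\ge n^4$ of Theorem 5 is not optimized. Parts (b) and (c) of Theorem 3 cover $q=p/3$ and $q=p$, but not $q=\sqrt p$. A feature correlated with a signal feature is not noise in our sense, and it can have positive population MDI. Finally, we do not determine how $\sigma^2$ is divided when $p$ is fixed.

## Appendix A. Main Proofs

### A.1 Proof of Theorem 1

Consider one tree. Let $\mathcal P_d$ be the partition formed by its first $d$ levels of splits. Among splits of boxes defined by fewer than $D$ inequalities, let $\eta_D$ be the supremum of $|g/n-\Delta|$, plus the supremum of $g/n$ over the inadmissible ones. Then
$$
\sum_k\big|\mathrm{MDI}^D_k-\mathrm{MDI}^{\star,D}_k\big|\le2^D\eta_D. \tag{2}
$$

**Lemma 6.** *If $Y\in[0,1]$, then $\mathbb E\eta_D\le C\sqrt{D\log(np)/n}$. If $D$ and the law of $Y$ are fixed and $\log p=o(n)$, then $\mathbb E\eta_D\to0$. In both cases,*
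$$
\mathbb E\min_{d<D}G(\mathcal P_d)\le\frac{\operatorname{Var}(f)/\gamma+2^{D+1}\mathbb E\eta_D}{D}. \tag{3}
$$

*Proof.* Both $g/n$ and $\Delta$ have the form $b_L^2/a_L+b_R^2/a_R-b^2/a$. Here $a$ is the mass of a box and $b$ is the integral of $Y$ over it, under the bootstrap law or the population law. The map $(a,b)\mapsto b^2/a$ is Lipschitz on $0\le b\le a$.

Boxes with at most $D$ inequalities pick out at most $(2p(n+1))^D$ subsets of $n$ points. Apply symmetrization and the maximal inequality for finite classes, first to the sample and then to the bootstrap. This bounds the first supremum. An inadmissible split has $g\le n_0\max_iw_i$, and $\mathbb E\max_iw_i\le C\log n$, which bounds the second.

For unbounded $Y$, note that $\sqrt{g/n}$ and $\sqrt\Delta$ are seminorms of the response, bounded by the corresponding $L^2$ norms. The second claim follows by truncating $Y$.

For (3), a feature attaining $G(\mathfrak t)$ is among the first $q$ with conditional probability $\gamma$. When it is, the chosen split satisfies
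$$
\Delta\ge G(\mathfrak t)-2\eta_D. \tag{4}
$$
This also holds at a leaf, with $\Delta=0$. Sum over the boxes of $\mathcal P_0,\dots,\mathcal P_{D-1}$ and use that the population gains total at most $\operatorname{Var}f$. ∎

To each split whose children have positive probability, associate the stump $\psi\propto\mathbf 1_{\mathfrak t_L}/\mathbb P(\mathfrak t_L)-\mathbf 1_{\mathfrak t_R}/\mathbb P(\mathfrak t_R)$, scaled to unit norm. The stumps of a tree are orthonormal, and $\Delta=\langle f,\psi\rangle^2$.

Let $U$ be separated. Boxes are product sets, so a stump on a feature in $U$ satisfies $\mathbb E[\psi\mid X_{U^c}]=0$. Hence $\langle f,\psi\rangle=\langle f-\mathbb E[f\mid X_{U^c}],\psi\rangle$, and Bessel's inequality gives
$$
\mathrm{MDI}_U^{\star,D}\le T_U. \tag{5}
$$

For any partition $\mathcal P$ into boxes, put $r=f-\mathbb E[f\mid\mathcal P]$. The definition of $\Delta$ gives
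$$|\mathbb E[r\,\mathbf 1_{\mathfrak t}\mathbf 1\{X_k\le t\}]|\le\tfrac12\sqrt{G(\mathfrak t)\mathbb P(\mathfrak t)}.$$
Open half-lines satisfy the same bound, by taking limits. Up to a constant, $h_k$ is a signed mixture of indicators of half-lines, with total mass equal to its total variation. By Cauchy–Schwarz,
$$
|\mathbb E[rh]|\le\tfrac12\|h\|_{\rm TV}\sqrt{G(\mathcal P)}. \tag{6}
$$

Now take $\mathcal P=\mathcal P_d$, where $d<D$ minimizes $G(\mathcal P_d)$. Write $f-\mathbb Ef=\phi_U+\phi_{U^c}+r$, where $\phi_U$ and $\phi_{U^c}$ are the projections of $f$ onto the stumps of the first $d$ levels that split on $U$ and $U^c$. Since $U^c$ is also separated, $\phi_{U^c}$ is orthogonal to $h(X_U)$. Therefore
$$
\begin{aligned}
\operatorname{Var}Y-\operatorname{Var}(Y-h)&=2\operatorname{Cov}(\phi_U,h)-\operatorname{Var}h+2\mathbb E[rh]\\
&\le\|\phi_U\|^2+\|h\|_{\rm TV}\sqrt{G(\mathcal P_d)}.
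\end{aligned}
$$
Also $\|\phi_U\|^2\le\mathrm{MDI}^{\star,D}_U$. With (2) and (5), this proves both bounds for $\delta=\sqrt{G(\mathcal P_d)}+2^D\eta_D$. Our choice of $D$ gives $2^D\mathbb E\eta_D\le C\sqrt D\,2^{-D}$, so (3) yields $\mathbb E\delta\le C/\sqrt{\gamma D}$. Averaging over trees finishes the proof. ∎

### A.2 Proof of Proposition 2

In case 1, inequality (6) gives
$$\operatorname{Res}(\mathcal P)=\mathbb E[rf]\le\|f\|\,\|f-h\|+\tfrac12\|h\|_{\rm TV}\sqrt{G(\mathcal P)}.$$
Choose an additive step function $h$ close to $f$.

In case 2, work conditionally on a box $\mathfrak t$, and put $f_k=\mathbb E[f\mid X_k]$. Let $X^{(k)}$ be $X$ with coordinate $k$ resampled. By monotonicity, $\mathbb E|f(X)-f(X^{(k)})|=\mathbb E|f_k(X_k)-f_k(X_k^{(k)})|$. The Efron–Stein inequality then gives
$$\operatorname{Var}(f\mid\mathfrak t)\le2\|f\|_\infty\sum_{k\in S}\mathbb E|f_k-\mathbb Ef_k|.$$
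The set $\{f_k>\mathbb Ef_k\}$ is a half-line, so each summand is at most $\sqrt{G(\mathfrak t)/\mathbb P(\mathfrak t)}$. Summing over boxes gives $\operatorname{Res}(\mathcal P)\le2s\|f\|_\infty\sqrt{G(\mathcal P)}$.

Case 3 is immediate. In case 4, rescale each box to the unit cube. Then $\operatorname{Var}(f\mid\mathfrak t)$ and $G(\mathfrak t)/\mathbb P(\mathfrak t)$ extend continuously to the compact set of closed boxes. The second is therefore at least some $c_\varepsilon>0$ wherever the first is at least $\varepsilon$. Hence $\operatorname{Res}(\mathcal P)\le\varepsilon+\|f\|_\infty^2G(\mathcal P)/c_\varepsilon$. ∎

### A.3 Few Splits Give Little Importance

Consider trees grown from disjoint roots containing at most $n$ indices in total. At most $n/k$ splits have both children of size at least $k$, because such splits are fewer than the minimal nodes of size at least $k$, which are disjoint. So if $l$ splits have smaller children of sizes $k_1,\dots,k_l$, the $r$th largest size is at most $n/r$, and
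$$
k_1\cdots k_l\le n^l/l!\le(en/l)^l. \tag{7}
$$

In the **exchangeable setting**, we fix the following: $y$, $w$, the orderings $\pi_A$, the columns outside a set $U$ of at most $u$ features, a family of disjoint roots, and a family of index sets at which growth is halted. The rows $\mathbf x_{i,U}$ are random. Their joint law is invariant under permutations of the indices within each root.

Visit the nodes in depth-first order. There are at most $2n$ of them. A *history* of length $l$ lists the visits at which splits on $U$ occur, their features $j_1,\dots,j_l$, and their left children $B_1,\dots,B_l$. By (P1), the history determines the trees, and in particular the nodes $A_1,\dots,A_l$ being split.

The *realization event* $\mathcal E$ of a history says that, for every $r$, all values of feature $j_r$ on $B_r$ are smaller than all its values on $A_r\setminus B_r$. It does not require these splits to win. The actual history is always realized.

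**Lemma 7.** *Let $\varphi_r(A,B)\ge0$ satisfy $\sum_B\varphi_r(A,B)\big/\binom{|A|}{|B|}\le1$ for all $r$ and $A$. In the exchangeable setting,*
$$
\sum_{\text{histories of length }l}\mathbb P(\mathcal E)\prod_{r=1}^l\varphi_r(A_r,B_r)\le\binom{2n}{l}u^l .
$$

*Proof.* Fix the visits and the features, in at most $\binom{2n}lu^l$ ways. Then $B_1,\dots,B_{r-1}$ determine $A_r$. For each earlier split, $A_r$ either lies in one child or is disjoint from both. So the first $r-1$ requirements of $\mathcal E$ are invariant under permutations within $A_r$.

At most one set $B_r$ of a given size can satisfy the $r$th requirement. Its conditional probability is therefore at most $1/\binom{|A_r|}{|B_r|}$. Now sum over $B_l,B_{l-1},\dots,B_1$ in turn. ∎

For $K\ge1$, call an index *regular* if $w_i\le K$ and $|y_i|\le K$. Let $J(A)$ be the sum of $w_i(K^2+y_i^2)$ over the irregular $i\in A$, and let $J$ be this sum over the whole sample.

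**Lemma 8.** *In the exchangeable setting, let $1\le L\le n$ and $x>0$. With probability at least $1-e^{-x}$, either there are more than $L$ splits on $U$, or their total gain is at most*
$$
CK^4\big(x+L\log(eun/L)\big)+3J.
$$
*If all $y_i\in[0,1]$, then $K^4$ can be replaced by $K^2$.*

*Proof.* Let $g^\circ$ be the gain computed from the regular indices only, taken to be zero if a child has none. Choose $B\subset A$ uniformly among the sets of a given size. Condition on the number of regular indices in each child, and let $k^\circ$ be the smaller number.

By (1), $g^\circ\le2Z^2/k^\circ$, where $Z$ is a sum of $k^\circ$ draws without replacement from centered numbers bounded by $2K^2$. When $y_i\in[0,1]$, they are bounded by $K$. Hoeffding's (1963) bound for sampling without replacement gives $\mathbb Ee^{tZ}\le e^{2t^2k^\circ K^4}$. Hence $\mathbb E\exp(g^\circ/32K^4)\le\sqrt2$.

Lemma 7 therefore applies to $\varphi=\exp(g^\circ/32K^4)/(5k^2)$, where $k$ is the size of the smaller child. Sum over $l\le L$, and use (7) and Markov's inequality. This bounds $\sum g^\circ$ by the first term of the claim.

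It remains to compare $g$ with $g^\circ$. Let $\theta_A$ and $m_A$ be the weighted means over $A$ of $\mathbf 1_{\rm irr}$ and $y\mathbf 1_{\rm irr}$, where $\mathbf 1_{\rm irr}$ indicates the irregular indices. Let $\bar y^\circ_A\in[-K,K]$ be the weighted mean of the regular responses, or zero if there are none. For either child $B$,
$$
\bar y_B-\bar y_A=(1-\theta_B)(\bar y_B^\circ-\bar y_A^\circ)-\bar y_A^\circ(\theta_B-\theta_A)+(m_B-m_A).
$$
Square, multiply by $W(B)$, and sum over both children. The result is at most three times the sum of $g^\circ$ and the gains for the responses $K\mathbf 1_{\rm irr}$ and $y\mathbf 1_{\rm irr}$. The gains for any response $v$ total at most $\sum_iw_iv_i^2$. Thus $\sum g\le3\sum g^\circ+3J$. ∎

### A.4 Discarding Degenerate Nodes

In Appendices A.4–A.7, fix $\varepsilon\in(0,1)$. Since $\mathbb EY^2<\infty$ and the counts $w_i$ have uniformly exponential tails, we can choose $K$ with $\mathbb EJ\le\varepsilon^2n$ for all $n$. The event $\Omega=\{J\le\varepsilon n\}$ then has probability at least $1-\varepsilon$. On $\Omega$, all gains together total at most $2K^2n$.

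Put $\rho=\varepsilon/(5K^3)$. Call a node $A$ *active* if
$$
\sum_{i\in A}w_i(1+y_i^2)\le|A|/\rho\qquad\text{and}\qquad\#\{i\in A:|y_i-\bar y_A|\ge\rho\}\ge\rho|A|.
$$
We claim that every inactive node satisfies $\mathrm{SS}(A)\le\varepsilon W(A)+2J(A)$.

If $J(A)\ge K^3|A|$, then $\mathrm{SS}(A)\le K^3|A|+J(A)\le2J(A)$. Otherwise the first condition holds, so the second fails. Let $t$ be $\bar y_A$ clipped to $[-K,K]$. Then
$$
\mathrm{SS}(A)\le\sum_{i\in A}w_i(y_i-t)^2\le\rho^2W(A)+4K^3\rho|A|+2J(A),
$$
which proves the claim. It follows that on $\Omega$,
$$
\text{halting at inactive nodes discards a total gain of at most }3\varepsilon n. \tag{8}
$$

### A.5 No Feature Is Split Often: Design (D1)

**Lemma 9.** *Assume (D1) and fix $\alpha>0$. The probability that $\Omega$ holds and some feature splits more than $\alpha n$ active nodes tends to zero.*

*Proof.* Let $m$ be the number of noise blocks, so that $m/\log n\to\infty$. We call the split provided by (D1) the *reference split* of its block. Put $\Gamma=4K^2/\alpha$. On $\Omega$, at most $\alpha n/2$ splits have gain above $\Gamma$.

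We will show that for some $c>0$, with probability tending to one, every winning split with gain at most $\Gamma$ at an active node is matched or exceeded by at least $cm$ features. This suffices. Revealing the orderings node by node, (P2) shows that the number of such matched splits won by a given feature is dominated by $\mathrm{Bin}(2n,1/(cm))$. This exceeds $\alpha n/2$ with probability at most $4^n(cm)^{-\alpha n/2}$, which is eventually below $e^{-n}$. A union bound over the $p$ features gives the lemma.

*Step 1: Bounded nodes.* Fix $M$. If $|A|\le M$, a reference split produces a prescribed left child $B\subset A$ with probability at least $\beta^M$. There are at most $(2n+1)^M$ pairs $(A,B)$. By Chernoff's bound, with probability tending to one, each pair is produced by at least $\beta^Mm/2$ blocks. It remains to treat $|A|>M$, for one sufficiently large $M$.

*Step 2: Most blocks are spread out on every large set.* Put $\theta=\beta/(4\kappa)$. Let $a_j\le a_j'$ be $\theta$- and $(1-\theta)$-quantiles of the noise feature $X_j$. An observation is *central* for a block if all its values in that block lie in their intervals $[a_j,a_j']$. This has probability at least $1-\beta/2\ge3/4$. Given that an observation is central, the reference split sends it to each side with probability at least $\beta/2$.

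A block is *good* for an index set $I$ if at least half of $I$ is central and each feature $j$ of the block takes on $I$ both a value $\le a_j$ and a value $\ge a_j'$. For large $|I|$, a block fails to be good with probability at most $e^{-c_1|I|}$.

Fix $\delta\in(0,1/2)$. The probability that some $I$ with $|I|\ge M_1$ has more than $\delta m$ blocks that are not good is at most $\sum_{k\ge M_1}n^k2^me^{-c_1k\delta m}$. This tends to zero for a large enough constant $M_1=M_1(\delta)$.

For an active node $A$, let $A^\circ$ be the set of $i\in A$ with $|y_i-\bar y_A|\ge\rho$ and $w_i(1+y_i^2)\le2/\rho^2$. Then $|A^\circ|\ge\rho|A|/2$. Since $\bar y_A^2\le1/\rho$, the numbers $z_i=w_i(y_i-\bar y_A)$ satisfy $\rho\le|z_i|\le C_\rho$ on $A^\circ$. We take $M\ge2M_1/\rho$.

*Step 3: Hiding the central values.* For a set $E$ of at most $\delta m$ blocks, coarsen the data as follows. In every block outside $E$, replace all values in $[a_j,a_j']$ by $a_j$. Let $\mathcal T_E$ be the tree grown on the coarsened data, with the same counts and orderings.

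Suppose that $A$ is a node of the actual tree and all blocks outside $E$ are good for $A^\circ$. An ancestor's split on a feature $j$ from such a block leaves all of $A$ on one side. It therefore does not separate values in $[a_j,a_j']$, and it survives the coarsening. Coarsening creates no new splits. By (P1), $A$ is a node of $\mathcal T_E$.

*Step 4: The hidden values supply competitors.* Fix $E$ and condition on the coarsened data, the counts and the orderings. These determine $\mathcal T_E$. Take an active node $A$ of $\mathcal T_E$ with $|A|>M$, and a block outside $E$ for which at least half of $A^\circ$ is central.

These central observations choose their sides in the reference split independently. Given the sides of all other observations, $Z=\sum_{i\in B}z_i$ is a constant plus a sum of independent bounded terms with total variance at least $c_2|A|$. By (1), the gain is at least $4Z^2/W(A)\ge4\rho Z^2/|A|$. By the Berry–Esseen theorem, for large $M$ the reference split is admissible and has gain above $\Gamma$ with probability at least some $c_0=c_0(\rho,\beta,\Gamma)>0$.

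These events are conditionally independent across blocks. If there are at least $m/2$ such blocks, then at least $c_0m/4$ succeed, except with probability $e^{-c_0m/16}$. Since $c_0$ does not depend on $\delta$, we can choose $\delta$ so that there are at most $e^{c_0m/32}$ sets $E$. Each $\mathcal T_E$ has at most $2n$ nodes, so the total failure probability is at most $2ne^{-c_0m/32}\to0$. Steps 2 and 3 transfer the conclusion to every active node of the actual tree with $|A|>M$. ∎

### A.6 No Feature Is Split Often: Design (D2)

When $p$ grows slowly, the union bounds above fail. We treat small and large nodes separately.

**Lemma 10.** *Assume (D2) and fix $M$ and $\alpha>0$. The probability that some feature splits more than $\alpha n$ nodes of size less than $M$ tends to zero.*

*Proof.* Choose an integer $r$ with $4r^{-\alpha/2}\le e^{-1}$. Let $U$ consist of $u$ noise features, where $u$ is a large constant, and condition on everything else. Halt growth at nodes of size less than $M$. Call a halted node *poor* if some ordering of its indices is produced by fewer than $r$ features in $U$.

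The realization event of a history is invariant under permuting any single column within a halted node. Given this event, the halted nodes are therefore poor independently, each with probability at most
$$\theta_u=M!\,\mathbb P\big(\mathrm{Bin}(u,1/M!)<r\big).$$
Lemma 7 with $\varphi=1/(4k^2)$, together with (7), bounds the sum of $\mathbb P(\mathcal E)$ over all histories by $(16e^2u)^n$. Hence there are at least $\alpha n/(2M)$ poor nodes with probability at most $(32e^2u)^n\theta_u^{\alpha n/(2M)}$. Since $\theta_u$ decays exponentially in $u$, this is at most $e^{-n}$ for large $u$.

Outside this event, the subtrees of the poor nodes contain at most $\alpha n/2$ splits. In the subtrees of the other halted nodes, every split is matched by at least $r$ features. By (P2), a given feature wins more than $\alpha n/2$ such splits with probability at most $4^nr^{-\alpha n/2}\le e^{-n}$. Take a union bound over the features. ∎

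At large nodes, we must rule out that one feature repeatedly cuts off a few extreme observations. Greedy trees are known to favor such end cuts (Ishwaran, 2015).

**Lemma 11.** *Consider the exchangeable setting with $U=\{j\}$, where column $j$ has no ties. Suppose that $\Omega$ holds and growth is halted at inactive nodes. For each $\alpha\in(0,1)$, there are $M$ and $c>0$, depending only on $\alpha,\varepsilon,K,n_0$, such that for large $n$,*
$$
\mathbb P\big(j\text{ splits more than }\alpha n\text{ nodes of size at least }M\big)\le e^{-cn}.
$$

*Proof.* Put $\Gamma=10K^2/\alpha$ and $\delta=\alpha/40$. We will choose large integers $H$, $R$ and $M$, in this order. Halt growth also at nodes of size less than $M$. Call a split *thin* if its smaller child has fewer than $R$ indices, and *thick* otherwise. There are at most $n/R$ thick splits.

*Step 1: Runs.* A *run* starts at a node $A$ that is not halted. It follows thin splits into the larger child, and we say that the smaller children are *removed*. It ends when at least $R$ indices have been removed, when it reaches a leaf or a halted node, or with a thick split. New runs then start at the node or the two nodes where growth continues.

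A run has at most $R$ thin splits and removes fewer than $2R$ indices. Every run starts at a root of size at least $M$, at a child of a thick split, or after a run that removed at least $R$ indices. So there are at most $4n/R$ runs.

List $A$ in increasing order of feature $j$, stopping at the highest index that the run removes in the left child of a thin split on $j$. Call this possibly empty list $I$. Define $I'$ in the same way from the top. The two lists are disjoint, and all their entries are removed during the run. Their lengths $a$ and $b$ thus satisfy $a+b<2R$.

The *record* of the run consists of $I$, $I'$, the number of thin splits, and the left child of the final thick split if that split is on $j$. The record determines the run. Indeed, we can replay the thin splits while allowing $j$ only to cut off what remains of an initial segment of $I$ or $I'$. By (P1), the same splits win.

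The event that feature $j$ is ordered as the record states is invariant under permutations within the starting node of any later run. Given these events for the earlier runs, the order of $A$ is therefore uniform.

*Step 2: Bad lists.* Fix $A$, $a$ and $b$. A position in $I$ or $I'$ is *slow* if the list has $H$ consecutive entries $i_1,\dots,i_H$ starting there and, with $W_k=\sum_{r\le k}w_{i_r}$,
$$
\Big|\sum_{r\le k}w_{i_r}(y_{i_r}-\bar y_A)\Big|\le\sqrt{\Gamma W_k}+W_k/H\qquad\text{for all }n_0\le k\le H. \tag{9}
$$
For $a'\le a$ and $b'\le b$, consider the run from $A$ in which $j$ may use only the first $a'$ entries of $I$ and the first $b'$ entries of $I'$. A *collision* occurs if one of these runs removes a later entry of $I$ or $I'$. Call $(I,I')$ *bad* if there is a collision or if either list has more than $\delta R$ slow positions.

Each restricted run depends only on the initial entries it uses, and removes fewer than $2R$ indices. Each later entry is uniform over at least $M-2R$ indices. So a collision has probability at most $(2R)^4/(M-2R)$.

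For slow positions, first suppose that the entries are drawn with replacement. Since $A$ is active, the law of $(w,v)=(w_i,y_i-\bar y_A)$ lies in the weakly compact set $\mathcal K$ of laws with
$$w\ge1,\qquad \mathbb Ew\le1/\rho,\qquad \mathbb Ev^2\le1/\rho,\qquad \mathbb P(|v|\ge\rho)\ge\rho.$$
The probability of (9) is upper semicontinuous on $\mathcal K$ and decreases in $H$. It tends to zero for each law in $\mathcal K$. Indeed, $W_k/k$ has a finite limit, whereas sums $Z_k$ of i.i.d. terms that are not almost surely zero satisfy $\limsup|Z_k|/\sqrt k=\infty$ almost surely. The latter fact follows from the strong law, the law of the iterated logarithm, and its converse for infinite variance (Strassen, 1966). By Dini's theorem, we can fix $H$ so that (9) has probability at most $\delta/4$ throughout $\mathcal K$.

Positions that are congruent modulo $H$ are slow independently, and each residue class has at most $2R/H$ eligible positions. By Chernoff's bound, some list has more than $\delta R$ slow positions with probability at most $2He^{-\delta R/(6H)}$. Sampling without replacement changes this by at most $4R^2/M$. For large $R$, and then large $M$, the lists are therefore bad with probability at most $\theta=e^{-\delta R/(7H)}$.

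*Step 3: Few runs are bad.* Give a record the weight $\theta^{-\mathbf 1\{\text{bad}\}}/(80R^3k^2)$. Here $k$ is the size of the smaller child of its thick split on $j$, and $k=1$ if there is no such split.

Multiply each weight by the probability that feature $j$ is ordered as the record states, and sum over the records of one run. The choices of $a$, $b$ and the number of thin splits contribute a factor of at most $8R^3$. The lists contribute at most $2$, and the thick split at most $1+2\sum_k k^{-2}\le5$. So the sum is at most $1$.

Summing backwards over the runs, as in Lemma 7, shows that the product of the actual weights has expectation at most $1$. By (7), the product of their denominators is at most $(80R^3)^{4n/R}(eR)^{2n/R}$. Markov's inequality gives
$$
\mathbb P\Big(\text{at least }\frac{\alpha n}{5R}\text{ runs are bad}\Big)\le\exp\Big(\frac{Cn\log R}{R}-\frac{\alpha\delta n}{35H}\Big)\le e^{-cn},
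$$
provided that $R$ is large compared with $H$.

*Step 4: Counting splits.* Say that a run from $A$ *drifts* if it splits a node $A'$ with $|\bar y_{A'}-\bar y_A|>1/H$. Its gains before that split then total at least $W(A')(\bar y_{A'}-\bar y_A)^2\ge M/H^2$. So at most $2K^2H^2n/M$ runs drift.

Consider a run that neither drifts nor is bad. No other feature removes an entry of $I$ or $I'$, because by (P1) the first such removal would be a collision. The thin splits on $j$ therefore remove consecutive stretches of these lists.

Suppose that such a split has gain at most $\Gamma$ and that at least $H$ entries of its list remain. For $n_0\le k\le H$, cutting off the next $k$ entries is an admissible split on the same feature, so it too has gain at most $\Gamma$. By (1) and the absence of drift, the current position is slow. The run thus has at most $2(\delta R+H)$ thin splits on $j$ with gain at most $\Gamma$.

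Now add up the thick splits, the splits with gain above $\Gamma$, the bad runs, the drifting runs and the remaining runs. Outside the event of Step 3, the number of splits on $j$ is at most
$$
\frac nR+\frac{2K^2n}{\Gamma}+\frac{\alpha n}5+\frac{2K^2H^2Rn}{M}+\frac{8n(\delta R+H)}{R}.
$$
This is at most $\alpha n$ when $R$, and then $M$, is large. ∎

### A.7 Proofs of Theorem 3 and Corollary 4

All importances of a tree are bounded by $n^{-1}\sum_iw_iy_i^2$, which is uniformly integrable. For (a) and (c), it therefore suffices to prove convergence in probability for one tree and then average.

Let $u=\max(s,\kappa)$ under (D1) and $u=1$ under (D2). Choose $\alpha>0$ and $c'>0$ so small that, for large $n$, the first term in Lemma 8 is at most $\varepsilon n$ when $L=\lceil u\alpha n\rceil$ and $x=c'n$.

Under (D1), call a family of trees *balanced* if no feature splits more than $\alpha n$ active nodes. Under (D2), take $M$ from Lemma 11 applied with $\alpha/2$, and call the family balanced if no feature splits more than $\alpha n/2$ nodes of size less than $M$. By Lemmas 9 and 10, the probability that $\Omega$ holds and the actual tree is not balanced tends to zero.

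Combining (8) with Lemma 8, and with Lemma 11 under (D2), gives the following. In the exchangeable setting, when $\Omega$ holds,
$$
\mathbb P\big(\text{the trees are balanced and the splits on }U\text{ gain more than }7\varepsilon n\big)\le2e^{-cn}. \tag{10}
$$
Here the trees are fully grown, and $c>0$ does not depend on the roots.

**Part (a).** Apply (10) with the whole sample as the root, taking $U$ to be a noise block under (D1) or a noise feature under (D2). Since $\log p=o(n)$, a union bound gives $\limsup_n\mathbb P(\max_{j\notin S}\mathrm{MDI}_j>7\varepsilon)\le\varepsilon$.

**Part (c).** By (3) and (F),
$$
\lim_{D\to\infty}\limsup_{n\to\infty}\mathbb E\operatorname{Res}(\mathcal P_D)=0. \tag{11}
$$
We use this to show that, below depth $D$, the signal features can be treated as noise after a change of measure.

*Step 1: Reference densities.* Let $\mu(y\mid x)$ be the conditional density or mass function of $Y$. We claim that there are densities $\nu(y\mid t)$, $t\in\mathbb R$, such that $\log\nu$ is $\Lambda$-Lipschitz in $t$ for some $\Lambda$, and
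$$
\mathbb E\log\frac{\mu(Y\mid X)}{\nu(Y\mid f(X))}\le\frac c{10}. \tag{12}
$$
For binary $Y$, clip $t$ to $[0,1]$ and take $\nu(1\mid t)=a+(1-2a)t$. The expectation is then at most $-\log(1-2a)$.

For additive errors with density $\mu_0$, let $\mathcal L_b$ be the Laplace density with scale $b$. Take $\nu(y\mid t)=\nu_0(y-t)$, where $\nu_0=(1-a)\,\mu_0*\mathcal L_b+a\mathcal L_1$. Then $\log\nu_0$ is Lipschitz and is bounded below by $\log(a/2)-|y|$. The entropy of $\mu_0$ is finite, since $\mu_0$ is bounded and has finite variance. As $b\to0$, we have $\mu_0*\mathcal L_b\to\mu_0$ almost everywhere. By Fatou's lemma, the expectation has limit superior at most $-\log(1-a)$. In both cases, a small $a$ gives (12).

*Step 2: Changing the measure.* Fix $D$. Condition on $w$ and the orderings, and discard the out-of-bag observations. A *template* $\tau$ specifies a tree shape with at most $D$ levels of splits, together with the feature and the size of the left child at each split. There are at most $(2np)^{2^D}$ templates. When a template is feasible for the feature matrix, it determines terminal nodes $A_1,A_2,\dots$ from that matrix alone.

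Let $\mathbf t=(t_r)$ assign to each terminal node a multiple of $1/n$ in $[-n,n]$. Under $\mathbb Q_{\tau,\mathbf t}$, the features have their true law, and the responses are conditionally independent, with density $\nu(\cdot\mid t_r)$ on $A_r$. When $\tau$ is infeasible, we give the responses any fixed law and make no use of that case.

Take $U=S$ under (D1), or $U=\{k\}$ with $k\in S$ under (D2). Under $\mathbb Q_{\tau,\mathbf t}$, condition on the terminal nodes, the responses and the columns outside $U$. The rows $\mathbf x_{i,U}$ are then i.i.d. rows conditioned on realizing the splits of $\tau$ on $U$. They are thus exchangeable within each $A_r$, and (10) applies to the trees grown from these roots.

There are $e^{o(n)}$ pairs $(\tau,\mathbf t)$. Hence the $\mathbb P$-probability that $\Omega$ holds and some pair satisfies both the event in (10) and
$$
\frac{d\mathbb P}{d\mathbb Q_{\tau,\mathbf t}}\le e^{cn/2} \tag{13}
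$$
is at most $2e^{o(n)-cn/2}\to0$.

*Step 3: The actual tree satisfies (13).* Let $\tau$ be the template of the actual tree. Let $\bar f_r$ be the weighted mean of $f(\mathbf x_i)$ over $A_r$, and round it to obtain $t_r$. With probability tending to one, all $|\bar f_r|\le n$. By Cauchy–Schwarz, the logarithm of the likelihood ratio is at most
$$
\sum_{i:\,w_i>0}\log\frac{\mu(y_i\mid\mathbf x_i)}{\nu(y_i\mid f(\mathbf x_i))}+\Lambda+\Lambda n\Big(\frac1n\sum_r\sum_{i\in A_r}w_i\big(f(\mathbf x_i)-\bar f_r\big)^2\Big)^{1/2}.
$$
By (12) and the law of large numbers, the first sum is at most $cn/8$ with probability tending to one. The quantity in the large parentheses is the bootstrap variance of $f$, minus $1/n$ times the gains of $f$ over the first $D$ levels. By Lemma 6 applied to the response $f(X)$, it equals $\operatorname{Res}(\mathcal P_D)+o_P(1)$. Neither $c$ nor $\Lambda$ depends on $D$. By (11), for large $D$, inequality (13) therefore holds with probability at least $1-\varepsilon-o(1)$.

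We conclude that for large $D$,
$$\limsup_n\mathbb P\big(\mathrm{MDI}_S-\mathrm{MDI}^D_S>7s\varepsilon\big)\le2\varepsilon.$$
Noise features have $\mathrm{MDI}^{\star,D}_j=0$, by (5) with $U=S^c$. Together with (2) and part (a), this proves the first claim of (c).

Next, $\mathrm{MDI}^{\star,D}_S=\operatorname{Var}f-\operatorname{Res}(\mathcal P_D)$, and $T_{U^c}=\operatorname{Var}f-V_U$. Applying (5) to a separated $U$ and to its complement gives
$$
V_U-\operatorname{Res}(\mathcal P_D)\le\mathrm{MDI}_U^{\star,D}\le T_U .
$$
The second claim now follows from (11).

**Part (b).** Let $T_k>0$. Take $\delta$ from (F) for the tolerance $T_k/2$, and fix $D>4\operatorname{Var}(f)/\delta$. Given the data and $w$, inequality (4) holds at all nodes of depth less than $D$ with probability at least $\gamma^{2^D}$. On that event, some $d<D$ has $G(\mathcal P_d)\le\delta/4+2^{D+1}\eta_D$.

Stop each branch at depth $d$, or just before its first split on $k$ if that comes earlier. The resulting partition $\mathcal P'$ does not involve $X_k$, so $\operatorname{Res}(\mathcal P')\ge T_k$. By (F) and (4),
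$$
\delta<G(\mathcal P')\le\mathrm{MDI}_k^{\star,D}+2^{D+1}\eta_D+G(\mathcal P_d).
$$
By (2), the tree then has $\mathrm{MDI}_k\ge3\delta/4-5\cdot2^D\eta_D$. So, with probability tending to one over the data, each tree has $\mathrm{MDI}_k\ge\delta/2$ with conditional probability at least $\gamma^{2^D}/2$. The law of large numbers over trees proves (b). ∎

**Proof of Corollary 4.** For independent features, $T_U=\sum_{U'\cap U\ne\emptyset}\sigma^2_{U'}$. By Theorem 3(c) and compactness, the distance from $(\mathrm{MDI}_k)_{k\in S}$ to the set
$$
\Big\{m\ge0:\ \sum_{k\in U}m_k\le T_U\ \text{ for all }U\subseteq S,\quad\sum_{k\in S}m_k=\operatorname{Var}f\Big\}
$$
tends to zero in probability.

Regard $\sigma_{U'}^2$ as a supply that can be sent to the members of $U'$, and $m_k$ as a demand. The supply–demand theorem (Gale, 1957) states that the demands can be met exactly when no set of them exceeds the total supply available to that set. These are the displayed inequalities. Total supply equals total demand, so every supply is used in full. This gives the weights $\lambda_{U,k}$, and Theorem 3(a) handles $k\notin S$.

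In the additive case, this proves consistency when $p\to\infty$. With $n_0=1$, all leaves are pure, so $\sum_k\mathrm{MDI}_k\to\operatorname{Var}Y=\sum_kV_k+\sigma^2$ in $L^1$. This rules out consistency along any subsequence on which $p$ is bounded. When $p\to\infty$, it shows that the noise features have total expected importance $\sigma^2+o(1)$. They share it equally in expectation, since the algorithm uses only their ranks. ∎

### A.8 Proof of Theorem 5

Put $m=p-s\ge n^4$. Since $\mathrm{MDI}_j\le1$, we may assume that $n$ is large. Consider one tree and condition on $y$ and $w$. Call $(A,B)$ *rare* if less than a fraction $m^{-2/3}$ of the subsets of $A$ of size $|B|$ have gain at least $g(A,B)$. Among the subsets of each size, less than a fraction $m^{-2/3}$ are rare.

An admissible split that is not rare is matched or exceeded by each noise feature with probability at least $m^{-2/3}$. Except with probability $3^n\exp(-m^{1/3}/8)\le C/n$, every such split is therefore matched or exceeded by at least $m^{1/3}/2$ features. On that event, (P2) shows that a given feature wins more than $36$ splits that are not rare with probability at most $(4nm^{-1/3})^{36}\le Cm^{-3}$.

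Now fix a noise feature $j$, and suppose that it has $l$ splits, of which at least $l-36$ are rare. Choose which ones are rare, in at most $2^l$ ways. Apply Lemma 7 with $\varphi_r=m^{2/3}\mathbf 1\{\text{rare}\}/n$ for those splits and $\varphi_r=1/n$ for the others. The probability of this event is at most
$$
2^l(2n)^ln^l\,m^{-2(l-36)/3}\le m^{24}(4m^{-1/6})^l .
$$
The sum over $l\ge162$ is at most $Cm^{-3}$. So, except with probability $C/n$, every noise feature has at most $162$ splits.

Apply Lemma 8 with $K=\max_iw_i$, so that $J=0$, and with $x=3\log m$. Except with probability $C/n$, every noise feature has $\mathrm{MDI}_j\le CK^2\log m/n$. Since $\mathbb EK^2\le C\log^2n$, the first claim follows for one tree, and hence for any forest.

For the second claim, fix $k\in S$ and a split of the root on $k$ with $\Delta\ge G_k/2$. Let $\mathfrak t$ be a child of probability $\theta\le1/2$. Then $\theta\ge G_k/2$ and $|\operatorname{Cov}(Y,\mathbf 1_{\mathfrak t})|\ge\sqrt{\theta G_k}/2$.

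Apply Bernstein's inequality to the sample and then to the bootstrap. Except with probability $Ce^{-cnG_k}$, the bootstrap means of $\mathbf 1_{\mathfrak t}$ and $Y\mathbf 1_{\mathfrak t}$ are within $\sqrt{\theta G_k}/100$ of their population values, and that of $Y$ is within $\sqrt{G_k}/100$. The split then has $g/n\ge G_k/5$. Since $nG_k\gg\log p$, Markov's inequality and a union bound show that, with probability tending to one over the data, this event has conditional probability at least $1/2$ for every $k\in S$.

For one tree, put $\Xi=\max_{j\notin S}\mathrm{MDI}_j+n_0\max_iw_i/n$. Suppose that the event above holds and that $k$ is the only signal candidate at the root. If the split above is inadmissible, then $G_k/5\le\Xi$. Otherwise, the root is split on $k$ or on a noise feature, with gain at least $nG_k/5$. In both cases $\mathrm{MDI}_k+\Xi\ge G_k/5$. Averaging over trees gives
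$$
\mathrm{MDI}_k\ge\lambda G_k/10-\mathbb E[\Xi\mid\text{data}],\qquad\max_{j\notin S}\mathrm{MDI}_j\le\mathbb E[\Xi\mid\text{data}].
$$
Since $\mathbb E\Xi\le C\log^2n\,\log p/n$, the second claim follows. ∎

## References

- A. Agarwal, A. M. Kenney, Y. S. Tan, T. M. Tang, and B. Yu. Integrating random forests and generalized linear models for improved accuracy and interpretability. arXiv:2307.01932, 2023.
- L. Breiman. Random forests. *Machine Learning*, 2001.
- C.-M. Chi, P. Vossler, Y. Fan, and J. Lv. Asymptotic properties of high-dimensional random forests. *Annals of Statistics*, 2022.
- D. Gale. A theorem on flows in networks. *Pacific Journal of Mathematics*, 1957.
- W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.
- H. Ishwaran. The effect of splitting on random forests. *Machine Learning*, 2015.
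- J. Kazemitabar, A. Amini, A. Bloniarz, and A. Talwalkar. Variable importance using decision trees. *NeurIPS*, 2017.
- J. M. Klusowski and P. M. Tian. Nonparametric variable screening with optimal decision stumps. *AISTATS*, 2021.
- J. M. Klusowski and P. M. Tian. Large scale prediction with decision trees. *Journal of the American Statistical Association*, 2024.
- J. Li and O. Melikechi. Just add noise: Debiasing tree-based variable importance in mixed data. arXiv:2609.14083, 2026.
- X. Li, Y. Wang, S. Basu, K. Kumbier, and B. Yu. A debiased MDI feature importance measure for random forests. *NeurIPS*, 2019.
- G. Louppe, L. Wehenkel, A. Sutera, and P. Geurts. Understanding variable importances in forests of randomized trees. *NeurIPS*, 2013.
- L. Mentch and S. Zhou. Getting better from worse: Augmented bagging and a cautionary tale of variable importance. *Journal of Machine Learning Research*, 2022.
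- K. K. Nicodemus and J. D. Malley. Predictor correlation impacts machine learning algorithms: Implications for genomic studies. *Bioinformatics*, 2009.
- A. B. Owen. Sobol' indices and Shapley value. *SIAM/ASA Journal on Uncertainty Quantification*, 2014.
- E. Scornet. Trees, forests, and impurity-based variable importance in regression. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques*, 2023.
- I. M. Sobol'. Sensitivity estimates for nonlinear mathematical models. *Mathematical Modelling and Computational Experiments*, 1993.
- F. Soonaye, R. Pinot, and E. Scornet. Noise features as a regularization mechanism in random forests: A population analysis of tree complexity and MDI. arXiv:2612.13104, 2026.
- V. Strassen. A converse to the law of the iterated logarithm. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, 1966.
- C. Strobl, A.-L. Boulesteix, A. Zeileis, and T. Hothorn. Bias in random forest variable importance measures: Illustrations, sources and a solution. *BMC Bioinformatics*, 2007.
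- A. Sutera, G. Louppe, V. A. Huynh-Thu, L. Wehenkel, and P. Geurts. From global to local MDI variable importances for random forests and when they are Shapley values. *NeurIPS*, 2021.
- Z. Zhou and G. Hooker. Unbiased measurement of feature importance in tree-based methods. *ACM Transactions on Knowledge Discovery from Data*, 2021.
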